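# A short proof of the sharp Whitney extension theorem for convex $C^1$ Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudarra recently proved that convex $C^1$ extensions of 1-jets from arbitrary subsets of $\mathbb R^n$ can be chosen with the optimal Lipschitz constant and prescribed directions of coercivity. We give a short, self-contained proof. We take the maximum of the minimal convex extension and finitely many affine functions, mollify it at a scale equal to the distance from the data, and pass to the largest convex $L$-Lipschitz minorant.

## 1. Introduction

Write $P_Z$ for the orthogonal projection onto a subspace $Z\subseteq\mathbb R^n$. A function is *coercive* if it tends to $+\infty$ at infinity. For a convex function $F:\mathbb R^n\to\mathbb R$, the statement $X_F=X$ means that
$$F=\psi\circ P_X+\langle u,\cdot\rangle$$
for some $u\in\mathbb R^n$ and some convex coercive $\psi:X\to\mathbb R$. This determines the subspace $X$, because $X^\perp$ is then the set of $w$ for which $t\mapsto F(tw)$ is affine.

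Let $E\subseteq\mathbb R^n$, $f:E\to\mathbb R$ and $G:E\to\mathbb R^n$, and let $X\subseteq\mathbb R^n$ be a linear subspace. Put
$$\ell_z(x)=f(z)+\langle G(z),x-z\rangle\quad(z\in E),\qquad Y=\operatorname{span}\{G(x)-G(z):x,z\in E\},$$
and let $k=\dim Y$ and $d=\dim X$. Consider the following conditions.

**(a)** $G$ is continuous and bounded, and $f(x)\ge \ell_z(x)$ for all $x,z\in E$.

**(b)** $Y\subseteq X$.

**(c)** If $Y\ne X$, there are points $p_1,\dots,p_{d-k}\in\mathbb R^n\setminus\overline E$, a number $\varepsilon\in(0,1)$, and linearly independent unit vectors $w_1,\dots,w_{d-k}\in X\cap Y^\perp$ such that $\overline E$ meets none of the cones
$$V_j=\{x\in\mathbb R^n:\ \varepsilon\langle w_j,x-p_j\rangle\ge |P_Y(x-p_j)|\}.$$

**(d)** If $(x_j),(z_j)$ are sequences in $E$, $(P_Xx_j)$ is bounded, and $f(x_j)-\ell_{z_j}(x_j)\to0$, then $|G(x_j)-G(z_j)|\to0$.

**Theorem 1** (Mudarra [8]). *Suppose that $G$ is non-constant and that (a)–(d) hold. Then there is a convex $F\in C^1(\mathbb R^n)$ with $(F,\nabla F)=(f,G)$ on $E$, $X_F=X$, and*
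$$\operatorname{Lip}(F)=\sup_{\mathbb R^n}|\nabla F|=\sup_E|G|.$$

### Previous results

For compact $E$, Azagra and Mudarra constructed convex $C^1$ extensions with $\operatorname{Lip}(F)\le C(n)\sup_E|G|$ in [1], and replaced $C(n)$ by $5$ in [3]. Deck and Mudarra [5] obtained the constant $1$ for compact sets, even in superreflexive spaces. For arbitrary $E$, Azagra and Mudarra [2] proved that (a)–(d) characterize the jets having a Lipschitz convex $C^1$ extension with $X_F=X$, with a dimensional constant in the Lipschitz bound.

To my knowledge, the only previous proof of Theorem 1 is that of [8]. It has four stages.

1. It proves a structure theorem for Lipschitz convex functions, with a strict bound on the linear part.
2. It adds new points and jets inside the cones $V_j$, and checks their compatibility with the old data and with each other.
3. It obtains a non-sharp extension from the differentiability and smoothing lemmas of [2]. The smoothing argument of [2] rests on Whitney's extension and approximation theorems and on the Kirchheim–Kristensen theorem on convex envelopes [7].
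4. It takes an infimal convolution with a multiple of the norm, and proves differentiability a second time.

### What is new

The contribution of this note is the proof. Stage 1 is replaced by an elementary inequality for finitely many affine functions (Lemma 3). Stage 2 is replaced by taking a maximum with $d-k$ affine functions, so there are no new points and no enlarged jet to check. Stages 3 and 4 are replaced together by one explicit formula, whose differentiability has a direct proof (Proposition 2). Neither of Whitney's theorems is used, nor is any result of [1]–[8]. Section 4, which is not needed for Theorem 1, shows that the same proof also controls the range of $\nabla F$.

Several ideas come from earlier work. The minimal extension, its differentiability on the data, and the strategy of taking a convex envelope of a majorant are from [1, 2]. Tilting a slope in the directions $w_j$, and choosing that slope to be a barycentre, are from [2, 8]. The Lipschitz convex envelope is used in [5]. Mollification with variable radius is classical (see [6]), as is the study of convex envelopes through contact points (see [4, 7]).

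### Background

The *slope* of an affine function is its gradient. An affine function $\ell$ *supports* $h$ at $x$ if $\ell\le h$ and $\ell(x)=h(x)$. If $h$ is $L$-Lipschitz, this forces $|\nabla\ell|\le L$.

We use two textbook facts about a real-valued convex function on a finite-dimensional Euclidean space [9, Theorems 23.4 and 25.1, Corollary 25.5.1]. It has a supporting affine function at every point. If it has only one at every point, then it is of class $C^1$.

## 2. Smoothing away from a closed set

Let $X$ be a Euclidean space of dimension $d\ge1$. Fix an even function $\varphi\in C^\infty(X)$, supported in the unit ball, with $\varphi\ge0$ and $\int\varphi=1$.

**Proposition 2.** *Let $h:X\to\mathbb R$ be convex, $L$-Lipschitz, and differentiable at every point of a nonempty closed set $A$. Suppose that $h-\langle u,\cdot\rangle$ is coercive for some $u\in X$ with $|u|\le L$. Define*
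$$g(x)=\int_X h\big(x+\operatorname{dist}(x,A)\,\theta\big)\varphi(\theta)\,d\theta,$$
$$H(x)=\sup\{\ell(x):\ \ell\text{ affine},\ \ell\le g,\ |\nabla\ell|\le L\}.\tag{1}$$
*Then $H$ is convex, $L$-Lipschitz and of class $C^1$. Moreover, $H\ge h$ on $X$ and $H=h$ on $A$.*

*Proof.* Put $M(x,r)=\int h(x+r\theta)\varphi(\theta)\,d\theta$. This function is continuous on $X\times\mathbb R$. It is smooth where $r>0$, since there it equals $r^{-d}\int h(y)\varphi((y-x)/r)\,dy$. It is even and convex in $r$, hence nondecreasing for $r\ge0$, and $M(x,0)=h(x)$. Therefore $g$ is continuous, $g\ge h$, and $g=h$ on $A$.

Call the affine functions in (1) *admissible*. All supporting affine functions of $h$ are admissible, so $h\le H\le g$. Thus $H$ is finite, convex and $L$-Lipschitz, and $H=h$ on $A$. Differentiability will follow from two claims.

*Claim 1. At each point $y$, at most one affine function supports $g$.*

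Let $a$ be a point of $A$ nearest to $y$, and put $g_a(z)=M(z,|z-a|)$. By monotonicity in $r$, we have $g\le g_a$, with equality at $y$. So an affine function supporting $g$ at $y$ also supports $g_a$ there, and it suffices to show that $g_a$ is differentiable at $y$.

This is clear if $y\ne a$. If $y=a$, substitute $e=z-a+|z-a|\theta$ into
$$h(a+e)=h(a)+\langle\nabla h(a),e\rangle+o(|e|)$$
and integrate against $\varphi$. Since $|e|\le2|z-a|$ and $\int\theta\varphi(\theta)\,d\theta=0$, we get
$$g_a(z)=h(a)+\langle\nabla h(a),z-a\rangle+o(|z-a|).$$

*Claim 2. If $\ell$ supports $H$ at $x$, then $\ell(y)=g(y)$ for some $y$.*

The function $\ell$ is admissible, because $H\le g$ and $H$ is $L$-Lipschitz. Suppose that $\ell<g$ everywhere. Let $\lambda$ be the affine function with slope $u$ and $\lambda(x)=H(x)+1$. Since $g-\lambda\ge h-\lambda$ is coercive, the set $D=\{g\le\lambda\}$ is compact. Hence, for small $t\in(0,1)$,
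$$(1-t)\ell+t\lambda\le g$$
on $D$. The same inequality holds outside $D$, where both $\ell$ and $\lambda$ lie below $g$. The slope of $(1-t)\ell+t\lambda$ has norm at most $L$, so this function is admissible. But its value at $x$ is $H(x)+t$, contradicting (1).

Now let $\ell_1$ and $\ell_2$ support $H$ at the same point. Their average does too, so by Claim 2 it equals $g$ at some point $y$. Since $\ell_1,\ell_2\le g$, both of them support $g$ at $y$. By Claim 1, $\ell_1=\ell_2$. Hence $H\in C^1(X)$. ∎

## 3. Proof of Theorem 1

**Lemma 3.** *Let $\alpha_0,\dots,\alpha_s$ be affine functions on $\mathbb R^n$ with slopes $\xi_0,\dots,\xi_s$. Let $v$ be the mean of these slopes, and let $Z$ be the span of their differences. There are $c>0$ and $C\in\mathbb R$ such that*
$$\max_i\alpha_i(x)\ge\langle v,x\rangle+c|P_Zx|-C\qquad(x\in\mathbb R^n).$$

*Proof.* The vectors $\xi_i-v$ span $Z$ and sum to zero. Hence $N(x)=\max_i\langle\xi_i-v,x\rangle$ satisfies $N=N\circ P_Z$ and is positive on the unit sphere of $Z$. By compactness and homogeneity, $N(x)\ge c|P_Zx|$ for some $c>0$. Take $C=-\min_i\alpha_i(0)$. ∎

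We now prove the theorem. Write $P=P_X$.

**Step 0: normalization.** By (b), the vector $b=G(z)-PG(z)\in X^\perp$ does not depend on $z$. The jet $(f-\langle b,\cdot\rangle,\,G-b)$ satisfies the same hypotheses, and $G-b$ takes values in $X$. The extension we construct for it will also have its gradient in $X$. Adding $\langle b,\cdot\rangle$ back then leaves $X_F$ unchanged and increases both $|\nabla F|^2$ and $|G|^2$ by $|b|^2$. So we may assume that $G(E)\subseteq X$.

Put
$$L=\sup_E|G|,\qquad m=\sup_{z\in E}\ell_z,\qquad A=\overline{P(E)}\subseteq X.$$
By (a), $m=f$ on $E$. Being a supremum of $L$-Lipschitz affine functions that is finite somewhere, $m$ is finite, convex and $L$-Lipschitz on $\mathbb R^n$. Also $\ell_z=\ell_z\circ P$, and so $m=m\circ P$.

**Step 1: $m$ is differentiable at every $a\in A$.** Choose $x_j\in E$ with $Px_j\to a$. Passing to a subsequence, assume that $G(x_j)\to\xi$. Letting $j\to\infty$ in
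$$m(y)\ge\ell_{x_j}(y)=m(Px_j)+\langle G(x_j),y-Px_j\rangle$$
gives $m(y)\ge m(a)+\langle\xi,y-a\rangle$ for all $y$.

Let $e_j\to0$ be any sequence of nonzero vectors, and choose $z_j\in E$ with $(m-\ell_{z_j})(a+e_j)\le|e_j|^2$. Since $m-\ell_{z_j}$ is $2L$-Lipschitz,
$$0\le f(x_j)-\ell_{z_j}(x_j)=(m-\ell_{z_j})(Px_j)\le|e_j|^2+2L|Px_j-a-e_j|\to0.$$
By (d), $G(z_j)\to\xi$. Using $m(a)\ge\ell_{z_j}(a)$, we conclude that
$$0\le m(a+e_j)-m(a)-\langle\xi,e_j\rangle\le\langle G(z_j)-\xi,e_j\rangle+|e_j|^2=o(|e_j|).$$

**Step 2: coercivity.** Since $G$ is non-constant, $k\ge1$. Choose $y_0,\dots,y_k\in E$ such that the vectors $G(y_i)-G(y_0)$, $1\le i\le k$, form a basis of $Y$. Let $v$ be the mean of $G(y_0),\dots,G(y_k)$. These are distinct points of the closed Euclidean ball of radius $L$, which is strictly convex, so $|v|<L$. Lemma 3, applied to $\ell_{y_0},\dots,\ell_{y_k}$, gives
$$m(x)\ge\langle v,x\rangle+c|P_Yx|-C\qquad(x\in\mathbb R^n).\tag{2}$$
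Decrease $c>0$ so that $|v|+c\le L$. For $1\le j\le d-k$, define
$$\lambda_j(x)=\langle v+c\varepsilon w_j,\,x\rangle-C-2c|p_j|-1.$$
(If $Y=X$, there are no such functions.) The slope of $\lambda_j$ lies in $X$ and has norm at most $L$.

A point $x\in E$ lies outside $V_j$ by (c), so $\varepsilon\langle w_j,x\rangle\le|P_Yx|+2|p_j|$. By (2), it follows that $\lambda_j\le m-1$ on $E$. Both sides are continuous and depend only on $Px$, so $\lambda_j\le m-1$ on $A$. Consequently, the convex $L$-Lipschitz function
$$h=\max\{m,\lambda_1,\dots,\lambda_{d-k}\}\big|_X$$
equals $m$ on a neighbourhood of $A$ in $X$. By Step 1, it is differentiable at every point of $A$.

The affine hull of the slopes of $\ell_{y_0},\dots,\ell_{y_k},\lambda_1,\dots,\lambda_{d-k}$ is
$$v+Y+\operatorname{span}\{w_1,\dots,w_{d-k}\}=X.$$
Let $u\in X$ be the mean of these slopes. Then $|u|\le L$, and Lemma 3 shows that $h-\langle u,\cdot\rangle$ is coercive on $X$.

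**Step 3: conclusion.** Apply Proposition 2 to $h$ and $A$, and put $F=H\circ P$. This function is convex, $L$-Lipschitz and $C^1$, and its gradient lies in $X$.

For $z\in E$ we have $F\ge m\ge\ell_z$ and
$$F(z)=h(Pz)=m(z)=f(z)=\ell_z(z).$$
So $\ell_z$ supports $F$ at $z$, and $\nabla F(z)=G(z)$. In particular, $\operatorname{Lip}(F)=\sup|\nabla F|=L$.

Finally,
$$F=(H-\langle u,\cdot\rangle)\circ P+\langle u,\cdot\rangle,$$
and $H-\langle u,\cdot\rangle$ is coercive on $X$ because $H\ge h$. Hence $X_F=X$. ∎

## 4. A by-product: the range of the gradient

The proof works with other convex sets in place of the ball of radius $L$.

**Theorem 4.** *Assume the hypotheses of Theorem 1, and let $K\subset\mathbb R^n$ be a compact convex set containing $G(E)$. If $Y\ne X$, assume also that $\operatorname{conv}G(E)$ meets the interior of $K$. Then there is a convex $F\in C^1(\mathbb R^n)$ with $(F,\nabla F)=(f,G)$ on $E$, $X_F=X$, and $\nabla F(\mathbb R^n)\subseteq K$.*

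*Proof.* In Step 0, translate $K$ by $-b$, and then put $K'=K\cap X$. Step 1 is unchanged.

In Step 2, the point $v$ lies in the relative interior of $\operatorname{conv}G(E)$. If $Y\ne X$, take $q\in\operatorname{conv}G(E)\cap\operatorname{int}K$. For small $s>0$, the point $v'=v+s(v-q)$ lies in $\operatorname{conv}G(E)\subseteq K$. Hence $v=(v'+sq)/(1+s)\in\operatorname{int}K$, and we may choose $c$ so small that every $v+c\varepsilon w_j$ lies in $K'$. In either case, $h$ is a supremum of affine functions with slopes in $K'$, and $u\in K'$.

In (1), replace the condition $|\nabla\ell|\le L$ by $\nabla\ell\in K'$. The proof of Proposition 2 needs only that the set of allowed slopes is bounded and convex, and contains $u$ and the slopes of all supporting affine functions of $h$ and $H$. To check the last property, let $\psi:X\to\mathbb R$ be any supremum of affine functions with slopes in $K'$. If an affine function with slope $\xi$ supports $\psi$ at $x$, then
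$$\langle\xi,e\rangle\le\psi(x+e)-\psi(x)\le\max_{\eta\in K'}\langle\eta,e\rangle\qquad(e\in X),$$
so $\xi\in K'$ by separation. Thus $H\in C^1(X)$ and $\nabla H(X)\subseteq K'$. As in Step 3, $F=H\circ P$ is the required extension. ∎

If $X=Y$, we may take $K=\overline{\operatorname{conv}}\,G(E)$. A single extension then has the optimal Lipschitz constant $\sup_E\|G\|_*$ for every norm $\|\cdot\|$ on $\mathbb R^n$ at once.

For general $X$, take $K$ to be the dual ball of radius $\sup_E\|G\|_*$. This gives the optimal constant for any norm whose dual norm is strictly convex, since the midpoint of two distinct values of $G$ is then interior to $K$.

Some restriction on the norm is necessary. Consider
$$E=\{(\pm1/j,\,-j):j=1,2,\dots\},\qquad f(s,t)=|s|+t,\qquad G(s,t)=(\operatorname{sign}s,\,1).$$
Conditions (a)–(c) hold with $X=\mathbb R^2$, $p_1=0$, $w_1=(0,1)$ and $\varepsilon=1/2$. Condition (d) holds because bounded subsets of $E$ are finite, and $f(x)-\ell_z(x)=2|s|>0$ whenever $x=(s,t)\in E$ and $G(x)\ne G(z)$.

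Here $\sup_E\|G\|_\infty=1$. Suppose that a convex extension $F$ of this jet is $1$-Lipschitz for the $\ell^1$ norm. Then $F(s,t)\ge|s|+t$ everywhere, while
$$F(0,0)\le f(1/j,-j)+1/j+j=2/j$$
for every $j$. So both $t+s$ and $t-s$ support $F$ at the origin, and $F$ is not differentiable there.

## References

[1] D. Azagra and C. Mudarra, *Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$*, Proc. London Math. Soc. 114 (2017), 133–158.

[2] D. Azagra and C. Mudarra, *Global geometry and $C^1$ convex extensions of 1-jets*, Anal. PDE 12 (2019), 1065–1099.

[3] D. Azagra and C. Mudarra, *Convex $C^1$ extensions of 1-jets from compact subsets of Hilbert spaces*, C. R. Math. 358 (2020), 551–556.

[4] J. Benoist and J.-B. Hiriart-Urruty, *What is the subdifferential of the closed convex hull of a function?*, SIAM J. Math. Anal. 27 (1996), 1661–1679.

[5] T. Deck and C. Mudarra, *Differentiable convex extensions with sharp Lipschitz constants*, arXiv:2512.13324 (2025).

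[6] M. Hintermüller, K. Papafitsoros and C. N. Rautenberg, *Variable step mollifiers and applications*, arXiv:1910.02751 (2019).

[7] B. Kirchheim and J. Kristensen, *Differentiability of convex envelopes*, C. R. Acad. Sci. Paris Sér. I Math. 333 (2001), 725–728.

[8] C. Mudarra, *The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions*, arXiv:2602.05642 (2026).

[9] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
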